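\documentclass[oneside,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\colim}{\operatorname*{colim}}
\newcommand{\Rcom}{\mathsf{Rcom}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\ot}{\otimes}
\newcommand{\ul}{\underline}
\newcommand{\ol}{\overline}
\newcommand{\cc}{\mathfrak C}
\newcommand{\dd}{\mathfrak D}
\newcommand{\ee}{\mathfrak E}
\newcommand{\Bb}{\mathcal B}
\newcommand{\Ee}{\mathcal E}
\newcommand{\Mm}{\mathcal M}
\newcommand{\Qq}{\mathcal Q}
\newcommand{\Ss}{\mathcal S}
\newcommand{\Tt}{\mathcal T}
\newcommand{\Ww}{\mathcal W}
\newcommand{\Zz}{\mathcal Z}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
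\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Purity and Galois Descent in Bicategories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a Joyal--Tierney theorem, together with its converse, for comonads in a finitary bicategory. Purity of one canonical $2$--cell replaces the auxiliary hypotheses in the structure theorems of G\'omez-Torrecillas and Vercruysse. Outside one degenerate case, it is also necessary if descent is to hold for every finitary comonad over the given one. For a non-zero finite-dimensional bimodule, projective on the right, we obtain a dichotomy. Either descent is effective for all corings after all changes of base, or, after one fixed change of base, effectiveness for finite-dimensional corings encodes the triviality problem for finitely presented groups and is therefore undecidable.
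\end{abstract}

\maketitle

\section*{Introduction}

Modules descend along faithfully flat homomorphisms of commutative rings. By a theorem of Olivier and of Joyal and Tierney, descent is in fact effective precisely for the pure homomorphisms (see \cite{M1} for a proof). For non-commutative rings, descent data are comodules over a coring. The ring extension may then be replaced by a $B$-$A$--bimodule $\Sigma$ that is finitely generated and projective over $A$ \cite{EG}. In this setting, purity of $\eta:B\to\Sigma\ot_A\Sigma^*$ as a map of bimodules is sufficient for effective descent \cite{JT,M2,CDV}. It is also necessary if $B$ is commutative and acts centrally \cite{CDV}, or if $B$ is a separable algebra \cite{M3}, but not in general.

Brzezi\'nski, El Kaoutit and G\'omez-Torrecillas \cite{BEG} replaced $B$--modules by comodules over a $B$--coring. G\'omez-Torrecillas and Vercruysse \cite{GV} extended the theory to a comonad-morphism with adjunction $(p,q):\dd\to\cc$ in a bicategory, and gave two kinds of criteria for the associated pushout functor $\Qq$ to be an equivalence. Their version of Beck's theorem \cite[Theorem 3.13]{GV} is necessary and sufficient, but involves one equalizer for every comodule. Their Joyal--Tierney theorem \cite[Theorem 3.23]{GV} is a sufficient condition. It assumes that these equalizers exist, that two canonical $2$--cells are invertible, and that three suitable auxiliary functors have been found. Further sufficient conditions in bicategories, based on flatness or separability, appear in \cite{GM}.

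In this paper we show that the matter is governed by the single $2$--cell
\[
\gamma:d\longrightarrow d\bullet q\bullet p\bullet d
\]
built from the comultiplication of $\dd$ and the unit of the adjunction. If the bicategory is finitary and $\gamma$ is pure, then the pushout functors are equivalences exactly when the canonical homomorphism of comonads is invertible (Theorem~\ref{structure}). No flatness, equalizer condition or auxiliary functor is needed. More importantly, there is a converse. Apart from a degenerate case that causes no exception in additive situations, $\gamma$ is pure if and only if descent is effective for every finitary comonad lying over $\dd$. Mere full faithfulness for all of them is already enough (Theorem~\ref{main}). Over a field it suffices to test corings (Theorem~\ref{corings}). We also characterize the algebras $B$ over which left purity always implies bimodule purity. This is the exact range of the equivalence in \cite[Theorem 4.5]{GV}, and it is larger than the class of separable algebras (Theorem~\ref{base} and Proposition~\ref{examples}).

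One would still like a criterion for an \emph{individual} comonad that can be read off from the data. We prove that no effective criterion exists, even for finite rings, and that this failure sets in as soon as purity fails (Theorem~\ref{dichotomy}). Let $\Sigma\neq0$ be finite-dimensional, with $\eta$ not pure. After one change of base, we attach to each finitely presented group $G$ a finite-dimensional coring. Its pushout functor is always fully faithful, and is an equivalence if and only if $G=1$.

Several classical ideas are used. Beck's conditions for a composite of monadic functors to be monadic \cite[Section 3.5]{BW} lie behind the sufficiency of purity. Our proof of it follows the pattern of \cite{M1,JT,GV}, with the reduced powers of model theory in place of character modules. The encoding of word problems in systems of subspaces goes back at least to Baur \cite{Baur}. We have not found the converse statements or the dichotomy in the literature.

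\section{Definitions and notation}

We keep the conventions of \cite{GV}, and compute in a bicategory $\Bb$ as in a $2$--category. The composite of $x:\Omega\to B$ and $q:B\to A$ is written $x\bullet q$, or just $xq$. The same notation is used for horizontal composition of $2$--cells, and $\circ$ denotes vertical composition.

Fix an adjoint pair $p:A\to B$, $q:B\to A$, with unit $\eta:B\to qp$, and a comonad $\dd=(B,d,\Delta,\varepsilon)$. Then $pdq$ is a comonad on $A$. A \emph{comonad-morphism with adjunction} from $\dd$ to a comonad $\cc=(A,c,\Delta_c,\varepsilon_c)$ amounts to a homomorphism of comonads $\ul\can:pdq\to c$. We write $\Rcom(\Omega,\dd)$ for the category of coalgebras over $-\bullet d$ in $\Hom(\Omega,B)$. For an object $(x,\rho)$ of this category put
\[
\chi_x=(x\eta d)\circ\rho:x\to xqpd,
\qquad
\gamma=\chi_d=(d\eta d)\circ\Delta .
\]
The \emph{pushout functor} $\Qq:\Rcom(\Omega,\dd)\to\Rcom(\Omega,\cc)$ sends $x$ to $xq$, with coaction $(xq\,\ul\can)\circ(\chi_xq)$. If the cotensor product $(dq)\bullet^c(pd)$ exists in $\Hom(B,B)$, then $\gamma$ factors through a $2$--cell $\ol\can:d\to(dq)\bullet^c(pd)$. The comonad-morphism is \emph{Galois} if both $\ul\can$ and $\ol\can$ are invertible.

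A pair $f,g:x\to y$ in a category is \emph{contractible} if there is $h:y\to x$ with $h\circ f=1$ and $f\circ h\circ g=g\circ h\circ g$. Retracts of contractible pairs are contractible. If idempotents split, a contractible pair has an equalizer. This equalizer is a split monomorphism and is preserved by all functors. We use Beck's theorem \cite[Section 3.3]{BW} in the following form: a left adjoint $F$ is comonadic if it reflects isomorphisms and every pair with contractible image under $F$ has an equalizer that $F$ preserves.

A functor is \emph{finitary} if it preserves directed colimits. We call $\Bb$ \emph{finitary} if its hom-categories are locally finitely presentable and composition is finitary in each variable. Examples are the bicategories of bimodules over rings, semirings or monoids, the bicategory of profunctors, and the $2$--category of locally finitely presentable categories and finitary functors.

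\begin{definition}
A \emph{refinement} of $\dd$ at a $0$--cell $\Omega$ is a finitary comonad $D$ on $\Hom(\Omega,B)$ together with a homomorphism of comonads $D\to-\bullet d$. The functor
\[
F_D:\Hom(\Omega,B)^D\to\Hom(\Omega,A),\qquad (x,\rho)\mapsto xq,
\]
has right adjoint $n\mapsto D(np)$. We denote its comparison functor by $\Qq_D$. Thus $\Qq_D(x,\rho)$ is $xq$ with the coaction $(D(x\eta)\circ\rho)q$. For $D=-\bullet d$ we write $\Qq_\dd$. This is the pushout functor for $c=pdq$.
\end{definition}

A morphism $f:m\to n$ in a locally finitely presentable category $\Mm$ is \emph{pure} if, whenever $f\circ u=v\circ f_0$ with $f_0:m_0\to n_0$ a morphism between finitely presentable objects, $u$ factors through $f_0$. For modules this is the usual notion. The following is standard (compare \cite[Proposition 2.30]{AR}).

\begin{lemma}\label{pure}
For $f:m\to n$ in $\Mm$, the following are equivalent.
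\begin{enumerate}[(i)]
\item $f$ is pure;
\item $f$ is a directed colimit, in $m/\Mm$, of split monomorphisms $m\to n_i$;
\item $\phi(f)$ is injective for every finitary functor $\phi:\Mm\to\Set$.
\end{enumerate}
\end{lemma}

\begin{proof}
$\ul{(i)\Rightarrow(ii)}$. Write $f$ as a directed colimit of morphisms between finitely presentable objects, and push these out to $m$. The pushouts are split monomorphisms by purity.

$\ul{(ii)\Rightarrow(iii)}$. A directed colimit of injections is injective.

$\ul{(iii)\Rightarrow(i)}$. Given $f\circ u=v\circ f_0$, let $\phi$ be the pushout of $\Mm(n_0,-)\to\Mm(m_0,-)$ along itself. The two copies of $u$ in $\phi(m)$ have the same image in $\phi(n)$. Hence they coincide, so $u$ factors through $f_0$.
\end{proof}

In particular, finitary functors between such categories preserve purity, and $f$ is pure if some composite $g\circ f$ is pure.

\section{Equivalences between comodule categories}

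In this section $\Bb$ is finitary, unless stated otherwise.

\subsection{Descent of equalizers}

\begin{proposition}\label{equalizers}
Suppose that $\gamma$ is pure in $\Hom(B,B)$, and let $f,g:x\to y$ be morphisms in $\Rcom(\Omega,\dd)$.
\begin{enumerate}[(1)]
\item If $(fq,gq)$ is contractible, then the equalizer of $(f,g)$ in $\Hom(\Omega,B)$ is preserved by every finitary functor to a locally finitely presentable category.
\item If $fq$ is invertible, then so is $f$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $\gamma$ as the colimit, over a directed set $I$, of $2$--cells $\gamma_i:d\to e_i$ with retractions $r_i$. For an object $m$ of any locally finitely presentable category put
\[
m^\sharp=\colim_{i\in I}\prod_{j\geq i}m,
\]
and let $\delta_m:m\to m^\sharp$ be the diagonal. The functor $(-)^\sharp$ preserves finite limits. In $\Set$, the map $\delta_m$ is injective. Moreover, for a map of sets $\kappa:z\to m$,
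\begin{equation}\label{image}
\delta_m(\xi)\in\kappa^\sharp(z^\sharp)\quad\text{implies}\quad\xi\in\kappa(z).
\end{equation}
For each finitary $\phi:\Hom(\Omega,B)\to\Set$, the projections give natural maps $\phi(m^\sharp)\to\phi(m)^\sharp$ compatible with the diagonals. Hence any $s:n\to m^\sharp$ induces a map $\bar s:\phi(n)\to\phi(m)^\sharp$.

Let $(x,\rho)$ be a comodule. For $j\geq i$ consider
\[
xe_i\longrightarrow xe_j\xrightarrow{\,xr_j\,}xd\xrightarrow{\,x\varepsilon\,}x .
\]
These $2$--cells define $xe_i\to\prod_{j\geq i}x$, and in the colimit $xdqpd\to x^\sharp$. Composing with $\rho qpd$, we obtain
\[
\tau_x:xqpd\to x^\sharp,
\]
natural with respect to morphisms of comodules. Coassociativity gives $(\rho qpd)\circ\chi_x=(x\gamma)\circ\rho$. Since $r_j\circ\gamma_j=1$, it follows that $\tau_x\circ\chi_x=\delta_x$.

For $h:yq\to xq$ put $s=\tau_x\circ(hpd)\circ\chi_y:y\to x^\sharp$. By naturality of $\chi$ and $\tau$, for colinear $f',f'':x\to y$ we have
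\begin{equation}\label{natural}
\begin{aligned}
s\circ f''&=\tau_x\circ\bigl((h\circ f''q)pd\bigr)\circ\chi_x,\\
f'^\sharp\circ s&=\tau_y\circ\bigl((f'q\circ h)pd\bigr)\circ\chi_y,\\
f'^\sharp\circ s\circ f''&=\tau_y\circ\bigl((f'q\circ h\circ f''q)pd\bigr)\circ\chi_x .
\end{aligned}
\end{equation}

$\ul{(1)}$. Let $h$ contract $(fq,gq)$, and let $\kappa:z\to x$ be the equalizer of $(f,g)$ in $\Hom(\Omega,B)$. By \eqref{natural},
\[
s\circ f=\delta_x,\qquad f^\sharp\circ s\circ g=g^\sharp\circ s\circ g .
\]
Therefore $s\circ g=\kappa^\sharp\circ r$ for some $r:x\to z^\sharp$. We have $\kappa^\sharp\circ r\circ\kappa=s\circ f\circ\kappa=\kappa^\sharp\circ\delta_z$, so $r\circ\kappa=\delta_z$.

Let $\phi$ be a finitary functor to $\Set$. Then $\bar r\circ\phi(\kappa)=\delta_{\phi(z)}$, so $\phi(\kappa)$ is injective. If $\xi\in\phi(x)$ satisfies $\phi(f)(\xi)=\phi(g)(\xi)$, applying $\bar s$ yields
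\[
\delta_{\phi(x)}(\xi)=\phi(\kappa)^\sharp(\bar r(\xi)).
\]
By \eqref{image}, $\xi$ lies in the image of $\phi(\kappa)$. Thus $\phi$ preserves the equalizer. For a general target category, compose with the functors represented by its finitely presentable objects. These are finitary and jointly reflect limits.

$\ul{(2)}$. For $h=(fq)^{-1}$, \eqref{natural} gives $s\circ f=\delta_x$ and $f^\sharp\circ s=\delta_y$. As above, $\phi(f)$ is then bijective for every finitary $\phi$. Hence $f$ is invertible.
\end{proof}

\subsection{Refinements from lifted comonads}

Let $U:\Rcom(B,\dd)\to\Hom(B,B)$ be the forgetful functor. Suppose that $S$ is a comonad on $\Rcom(B,\dd)$ such that $US=S_0U$ for a finitary endofunctor $S_0$ of $\Hom(B,B)$. The composite left adjoint $\Rcom(B,\dd)^S\to\Hom(B,B)$ generates the comonad
\[
D_S(m)=S_0(md).
\]
The counit of $S$ makes $D_S$ a refinement of $\dd$ at $B$.

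\begin{lemma}\label{lifted}
Suppose that, at $B$, the functor $\Qq_\dd$ is faithful and $\Qq_{D_S}$ is full. If $\sigma,\sigma'$ are $S$--coactions on a comodule $(x,\rho)$ and $S_0(\chi_x)\circ\sigma=S_0(\chi_x)\circ\sigma'$, then $\sigma=\sigma'$.
\end{lemma}

\begin{proof}
The $2$--cells $S_0(\rho)\circ\sigma$ and $S_0(\rho)\circ\sigma'$ are $D_S$--coactions on $x$, and both induce the $\dd$--coaction $\rho$. Since $D_S(x\eta)\circ S_0(\rho)=S_0(\chi_x)$, the two coalgebras have the same image under $\Qq_{D_S}$. By fullness there is a morphism $f$ between them with $fq=1$. It is an endomorphism of the comodule $(x,\rho)$, so $f=1$ by faithfulness of $\Qq_\dd$. The two $D_S$--coactions therefore agree. Composing with $S_0(x\varepsilon)$ gives $\sigma=\sigma'$.
\end{proof}

\subsection{Structure theorems}

We can now prove the Joyal--Tierney theorem and its converse.

\begin{theorem}\label{main}
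Let $\dd$ be a comonad and $(p,q)$ an adjoint pair in a finitary bicategory. Consider the following statements.
\begin{enumerate}[(i)]
\item $\gamma:d\to dqpd$ is pure in $\Hom(B,B)$;
\item $\Qq_D$ is an equivalence for every refinement $D$ of $\dd$ at every $0$--cell;
\item $\Qq_D$ is fully faithful for every refinement $D$ of $\dd$ at $B$.
\end{enumerate}
Then $(i)\Rightarrow(ii)\Rightarrow(iii)$. All three are equivalent if $\Hom(B,B)$ has a zero object, or if $d$ is the domain of two distinct parallel $2$--cells.
\end{theorem}

\begin{proof}
$\ul{(i)\Rightarrow(ii)}$. Morphisms of $D$--coalgebras are morphisms of $\dd$--comodules, so Proposition~\ref{equalizers} applies to them. By part (2), $F_D$ reflects isomorphisms. Take a pair of coalgebra morphisms with contractible image under $F_D$. By part (1), its equalizer in $\Hom(\Omega,B)$ is preserved by $D$ and $D^2$. It therefore lifts to an equalizer of $D$--coalgebras. It is also preserved by $-\bullet q$, so Beck's theorem applies.

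$\ul{(ii)\Rightarrow(iii)}$. Clear.

$\ul{(iii)\Rightarrow(i)}$. Suppose first that $\Hom(B,B)$ has a zero object and any two parallel $2$--cells with domain $d$ agree. Then $d=0$ and $\gamma$ splits. In the remaining case the two injections $d\to d\sqcup d$ are distinct.

Let $\phi:\Hom(B,B)\to\Set$ be finitary. Define
\[
S_0(m)=\coprod_{\xi\in\phi(m)}m,\qquad
S_0(f)\circ\iota_\xi=\iota_{\phi(f)(\xi)}\circ f,
\]
where the $\iota_\xi$ are the injections. Copowers preserve colimits in each variable, so $S_0$ is finitary. The formulas
\[
\varepsilon^S\circ\iota_\xi=1,\qquad
\Delta^S\circ\iota_\xi=S_0(\iota_\xi)\circ\iota_\xi
\]
define natural transformations $\varepsilon^S:S_0\to1$ and $\Delta^S:S_0\to S_0^2$. They make $S_0$ a comonad. Indeed, on the summand indexed by $\xi$, both counit composites are $\iota_\xi$, and both sides of the coassociative law are $S_0^2(\iota_\xi)\circ S_0(\iota_\xi)\circ\iota_\xi$. Since $U$ creates coproducts, the same formulas define a comonad $S$ on $\Rcom(B,\dd)$ with $US=S_0U$. By construction every $\iota_\xi$ is an $S$--coaction.

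Suppose that $\xi,\xi'\in\phi(d)$ have the same image under $\phi(\gamma)$. Then $S_0(\gamma)\circ\iota_\xi=S_0(\gamma)\circ\iota_{\xi'}$. Lemma~\ref{lifted}, applied to $x=d$, gives $\iota_\xi=\iota_{\xi'}$. This forces $\xi=\xi'$, since otherwise we could map the two summands to the two different summands of $d\sqcup d$. Hence $\gamma$ is pure by Lemma~\ref{pure}.
\end{proof}

The next theorem should be compared with \cite[Theorem 3.23]{GV}, where its last two conclusions are among the hypotheses.

\begin{theorem}\label{structure}
Let $(p,q):\dd\to\cc$ be a comonad-morphism with adjunction such that $\gamma$ is pure.
\begin{enumerate}[(1)]
\item The functor $\Qq:\Rcom(\Omega,\dd)\to\Rcom(\Omega,\cc)$ is an equivalence if and only if $n\,\ul\can$ is invertible for all $n:\Omega\to A$. In particular, it is an equivalence for all $\Omega$ if and only if $\ul\can$ is invertible.
\item If $\ul\can$ is invertible, then every $\Rcom(\Omega,\dd)$ satisfies the equalizer condition for $p$ of \cite[Section 3.1]{GV}, and $(p,q)$ is Galois.
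\end{enumerate}
\end{theorem}

\begin{proof}
$\ul{(1)}$. The functor $\Qq$ is the equivalence $\Qq_\dd$ followed by corestriction along $-\bullet\ul\can$. Corestriction along a homomorphism of comonads is an equivalence if and only if the homomorphism is invertible, by uniqueness of the right adjoints of the forgetful functors.

$\ul{(2)}$. Identify $c$ with $pdq$. The equalizer condition asks that, for each $\cc$--comodule $(n,\rho)$, the pair
\[
np\gamma,\ \rho pd:npd\to ncpd
\]
have an equalizer in $\Rcom(\Omega,\dd)$. Its image under $-\bullet q$ is $(n\Delta_c,\rho c)$, which is contracted by $nc\varepsilon_c$. By the proof of Theorem~\ref{main}, the equalizer exists and is computed in $\Hom(\Omega,B)$. For $n=\Qq(d)$ this equalizer is $\gamma$, because $\Qq$ is fully faithful. Thus $\ol\can$ is invertible.
\end{proof}

\begin{remark}
Let $\Bb$ be any bicategory in which idempotent $2$--cells split. Theorems~\ref{main} and~\ref{structure} remain true if ``pure'' is replaced by ``a split monomorphism'' and refinements are not required to be finitary. For $(iii)\Rightarrow(i)$ we assume in addition that $\Hom(B,B)$ has coproducts. Indeed, in Proposition~\ref{equalizers} take $I$ to be a point. Then $s$ contracts $(f,g)$ in part (1) and is inverse to $f$ in part (2). For the converse, use the functor $\phi$ from the proof of Lemma~\ref{pure}, with $f_0=\gamma$. The retraction of $\gamma$ need not be colinear on either side.
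\end{remark}

\begin{remark}
The proviso in Theorem~\ref{main} cannot be omitted. In the bicategory of cospans of sets, take $B=\emptyset$, $A=\{*\}$ and $\dd$ trivial, with $-\bullet q$ the functor that adds a base point. Then $\gamma:\emptyset\to\{*\}$ is not pure. Every morphism $\Qq_D(y)\to\Qq_D(x)$ respects the descent data for the trivial comonad, so it comes from a map $f:y\to x$. This map is colinear after composition with $D(x\eta)$. If $x\neq\emptyset$, then $x\eta$ splits, and otherwise $y=\emptyset$. In both cases $f$ is colinear, so (iii) holds.
\end{remark}

\section{The bicategory of bimodules}

Let $k$ be a commutative ring. All algebras and bimodules are taken over $k$. An adjoint pair is now given by a $B$-$A$--bimodule $\Sigma$ that is finitely generated and projective over $A$. Its unit is $\eta:B\to E=\Sigma\ot_A\Sigma^*$. A comonad is a $B$--coring $\dd$, and
\[
\gamma:\dd\to\dd\ot_BE\ot_B\dd,\qquad
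v\mapsto v_{(1)}\ot\eta(1)\ot v_{(2)} .
\]

\subsection{Change of base for corings}

For an algebra $\Omega$, a subscript $\Omega$ denotes the change of base $\Omega^{op}\ot_k-$. Right $B_\Omega$--modules are $\Omega$-$B$--bimodules, and we write $B^e$ for $B^{op}\ot_kB$. By the Eilenberg--Watts theorem, $B_\Omega$--corings $\ee$ correspond to $k$--linear colimit-preserving comonads on ${}_\Omega\Mm_B$. Each has a pushout functor
\[
\Qq_\ee:\Mm^\ee\longrightarrow
\Mm^{\Sigma_\Omega^*\ot_{B_\Omega}\ee\ot_{B_\Omega}\Sigma_\Omega}.
\]

\begin{theorem}\label{corings}
Let $\dd$ be a $B$--coring such that $-\ot_k\dd$ is faithful on $k$--modules, for example any non-zero coring when $k$ is a field. The following are equivalent.
\begin{enumerate}[(i)]
\item $\gamma$ is pure as a map of $B$--bimodules;
\item $\Qq_\ee$ is an equivalence for every $\Omega$ and every homomorphism of $B_\Omega$--corings $\ee\to\dd_\Omega$;
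\item for $\Omega=B$, all the functors in (ii) are fully faithful.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{main}, only $(iii)\Rightarrow(i)$ needs proof. Let $L$ be a left $B^e$--module and let $\xi$ lie in the kernel of $\gamma\ot_{B^e}L$. Put
\[
\Phi(x)=(x\ot_{B^e}L)\ot_k\dd,
\]
with the bimodule and comodule structures of the last factor. On $\Rcom(B,\dd)$ consider the comonad $S=1\oplus\Phi$. Its counit is the first projection. Its comultiplication is
\[
x\oplus\Phi x\to x\oplus\Phi x\oplus\Phi x\oplus\Phi^2x,
\qquad(a,b)\mapsto(a,b,b,0).
\]
The $S$--coactions on $x$ are the maps $(1,\partial)$ with $\partial:x\to\Phi x$ and $\Phi(\partial)\circ\partial=0$. The refinement $D_S$ is $k$--linear and preserves colimits, so it comes from a coring.

Take $x=\dd\oplus\dd$. Let $\partial$ be the first projection, followed by the map $\dd\to\Phi(\dd)$, $v\mapsto\xi\ot v$, and then by the image under $\Phi$ of the second injection. Then $\Phi(\partial)\circ\partial=0$. Also $\Phi(\chi_x)\circ\partial=0$, because $\chi_x=\gamma\oplus\gamma$. Lemma~\ref{lifted}, applied to $(1,\partial)$ and $(1,0)$, gives $\partial=0$. Hence $\xi\ot v=0$ for all $v\in\dd$, and so $\xi=0$.
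\end{proof}

Take $\dd=B$ over a field. The theorem then says that $\eta$ is pure as a bimodule map exactly when descent is effective for all corings after all changes of base.

\subsection{One-sided purity}

Write $M^+=\Hom_{\mathbb Z}(M,\mathbb Q/\mathbb Z)$. Recall that a map of modules $f:M\to N$ is pure if and only if $f^+$ has a section, if and only if the evaluation map $M\to M^{++}$ extends along $f$.

Let $\Ee$ be the algebra of $k$--linear endomorphisms of $B^+$, written on the right. The right action $(\lambda b)(b')=\lambda(bb')$ gives a homomorphism of algebras $\iota:B\to\Ee$.

\begin{lemma}\label{universal}
The map $\iota$ is pure as a map of left $B$--modules. If a bimodule map $j:B\to Y$ is left pure, then $\iota=\theta\circ j$ for some bimodule map $\theta:Y\to\Ee$.
\end{lemma}

\begin{proof}
The map $\lambda\mapsto(u\mapsto(\lambda u)(1))$ is a right $B$--linear section of $\iota^+$. Given a right $B$--linear section $\sigma$ of $j^+$, define $\theta$ by
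\[
(\lambda\theta(y))(b)=\sigma(\lambda)(yb).
\]
Then $(\lambda\theta(b_1yb_2))(b)=\sigma(\lambda b_1)(yb_2b)=(\lambda b_1\theta(y)b_2)(b)$, and $\theta(j(1))=1$.
\end{proof}

Statement (ii) below says that the four conditions of \cite[Theorem 4.5]{GV} are equivalent for all $\Sigma$. The last assertion removes Beck's condition from \cite[Theorem 4.1(4)]{GV} over these algebras.

\begin{theorem}\label{base}
For a $k$--algebra $B$, the following are equivalent.
\begin{enumerate}[(i)]
\item $\iota:B\to\Ee$ is pure as a bimodule map;
\item for all $A$ and $\Sigma$, if $\eta$ is left pure, then it is pure as a bimodule map;
\item for all $A$, $\Sigma$ and $\dd$, if $\gamma$ is left pure, then it is pure as a bimodule map.
\end{enumerate}
If these conditions hold and $\dd$ is flat as a left $B$--module, then $\Qq:\Mm^\dd\to\Mm^\cc$ is an equivalence if and only if it is faithful and $\ul\can$ is bijective.
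\end{theorem}

\begin{proof}
$\ul{(i)\Rightarrow(iii)}$. Let $j:B\to Y$ be the pushout of $\gamma$ along $\varepsilon$, and let $\omega:\dd\ot_BE\ot_B\dd\to Y$ be the other structure map. Then $j$ is left pure. By Lemma~\ref{universal} and (i), it is pure as a bimodule map, and hence so is $\dd\ot_Bj$. Coassociativity gives
\[
\dd\ot_Bj=(\dd\ot_B\omega)\circ(\Delta\ot_BE\ot_B\dd)\circ\gamma,
\]
so $\gamma$ is pure as a bimodule map.

$\ul{(iii)\Rightarrow(ii)}$. Take $\dd=B$.

$\ul{(ii)\Rightarrow(i)}$. Take $A=\Sigma=\Ee$.

Finally, suppose that $\dd$ is left flat and $\Qq$ is faithful. The unit $\chi_x$ is then a monomorphism of comodules, and is injective by flatness. For $x=M\ot_B\dd$ it equals $M\ot_B\gamma$. Hence $\gamma$ is left pure, and we conclude by (iii) and Theorem~\ref{structure}.
\end{proof}

\begin{proposition}\label{examples}
The conditions of Theorem~\ref{base} hold in each of the following cases.
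\begin{enumerate}[(1)]
\item $B$ is flat over $B^e$, for example separable.
\item $B=\End_k(X)$, where $X$ is a finitely presented $k$--module having $k$ as a direct summand.
\end{enumerate}
\end{proposition}

\begin{proof}
$\ul{(1)}$. The multiplication $B\ot_kB\to B$ is a directed colimit of split epimorphisms of bimodules. Applying $-\ot_BB^+$, we see that the left action $\alpha:B\ot_kB^+\to B^+$ is a pure epimorphism of bimodules. So $\alpha^+$ is a split monomorphism. Under the bimodule isomorphism
\[
\Ee\cong(B\ot_kB^+)^+,\qquad
u\mapsto\bigl(b\ot\lambda\mapsto(\lambda u)(b)\bigr),
\]
the map $\iota$ becomes the evaluation $B\to B^{++}$ followed by $\alpha^+$. It is therefore pure.

$\ul{(2)}$. Let $e\in B$ be a projection onto the summand $k$, so that $Be\cong X$ and $B^{++}e\cong X^{++}$. By Lemma~\ref{universal}, the evaluation map extends to a left $B$--linear map $r:\Ee\to B^{++}$. Consider the bimodule map
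\[
\Ee\to\Hom_k(Be,B^{++}e),\qquad u\mapsto\bigl(x\mapsto r(ux)e\bigr).
\]
Since $X$ is finitely presented, its target is $(X\ot_kX^+)^+\cong\End_k(X)^{++}=B^{++}$. Its composite with $\iota$ is the evaluation map, so $\iota$ is pure.
\end{proof}

For instance, over the non-separable ring $B=\End_{\mathbb Z}(\mathbb Z\oplus\mathbb Z/2)$, descent is effective for every coring along every left pure ring extension.

\section{Finite-dimensional corings}

In this section $k$ is a field, and $A$, $B$ and $\Sigma\neq0$ are finite-dimensional. Then $\eta$ is pure as a bimodule map if and only if it splits. Composition of linear maps is now written by juxtaposition, in the usual order.

\subsection{A category attached to a group}

Let $G$ be a finitely presented group, and choose a finite presentation of $G$ as a monoid. Add a generator for each prefix of a relator. We can then arrange that each relation has the form $g_ig_j=h$ or $h=h'$, where $h,h'$ are generators or $1$. Two relations with the same left-hand side $g_ig_j$ may be replaced by one of them and a relation of the second form. A non-trivial relation of the second form allows us to eliminate a generator.

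This process terminates with generators $g_1,\dots,g_n$ and exactly one relation $g_ig_j=h_{ij}$ for each $(i,j)$ in a set $P$ of pairs. Putting $X_i=g_i-1$, we obtain
\begin{equation}\label{presentation}
kG=k\langle X_1,\dots,X_n\rangle\big/\bigl(X_iX_j-\ell_{ij}(X):(i,j)\in P\bigr),
\end{equation}
where the $\ell_{ij}$ are linear forms in $n$ variables. We put $\ell_{ij}=0$ for $(i,j)\notin P$.

By a \emph{diagram} $V$ we mean a pair of linear maps $V_1\xrightarrow{a}V_0\xleftarrow{b}V_2$. We write
\[
V'=V_0/bV_2,\qquad V''=V_0/(aV_1+bV_2).
\]
The projections $V_0\to V'\to V''$ will be left implicit. All maps induced by a morphism of diagrams are denoted by the same letter as the morphism.

\begin{definition}
An object of the category $\Ss$ is a diagram $V$ with linear maps
\[
u_i:V_1\to V_0,\quad v_i:V_2\to V_1,\quad t_i:V_0\to V'\quad(1\leq i\leq n),
\]
and $w_{ij}:V_0\to V_0$ for $(i,j)\in P$. For all admissible indices we require
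\begin{align}
&w_{ij}a=-\ell_{ij}(u),\quad w_{ij}b=u_iv_j,\quad w_{ij}u_h=0,\quad w_{ij}w_{hl}=0
&&\text{in }V_0,\label{S1}\\
&t_ia=u_i,\quad t_ib=av_i,\quad t_iu_h=0,\quad t_iw_{hl}=0
&&\text{in }V',\label{S2}\\
&t_it_j=\ell_{ij}(t)+w_{ij}\quad\text{for }(i,j)\in P
&&\text{in }V''.\label{S3}
\end{align}
Equation \eqref{S3} makes sense because $t_ib=av_i$, so that $t_i$ induces a map $V'\to V''$. A \emph{weak morphism} is a morphism of diagrams that commutes with the $u_i$, $v_i$ and $w_{ij}$. A morphism of $\Ss$ is a weak morphism that also commutes with the $t_i$.
\end{definition}

For $V\in\Ss$, let $\ol V$ be the quotient of $V_0$ by the images of $a$, $b$ and all the $u_i$ and $w_{ij}$. By \eqref{S2}, the $t_i$ induce endomorphisms of $\ol V$. By \eqref{S3} and \eqref{presentation}, \emph{$\ol V$ is a $kG$--module on which $t_i$ acts as $g_i-1$}. Conversely, each $kG$--module $N$ gives an object of $\Ss$ with
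\[
V_0=N,\qquad V_1=V_2=0,\qquad w_{ij}=0,\qquad t_i=g_i-1 .
\]
So $\Ss$ contains all $kG$--modules. Nevertheless, its cofree objects are small.

\begin{lemma}\label{cofree}
The forgetful functor from $\Ss$ to diagrams has a right adjoint $M\mapsto\widehat M$. Each of the three spaces of $\widehat M$ is, naturally in $M$, a finite direct sum of copies of $M_0,M_1,M_2,M',M''$.
\end{lemma}

\begin{proof}
Put $M_{ij}=M_0$ for $(i,j)\in P$, and $M_{ij}=M''$ otherwise. Define
\begin{align*}
\widehat M_0&=M_0\oplus(M')^n\oplus\textstyle\bigoplus_{i,j}M_{ij},& x&=(x_0,(x_i),(x_{ij})),\\
\widehat M_1&=M_1\oplus M_0^n,& y&=(y_0,(y_i)),\\
\widehat M_2&=M_2\oplus M_1^n\oplus M_0^{n\times n},& z&=(z_0,(z_i),(z_{ij})),
\end{align*}
with typical elements as shown. We abbreviate $\ell_{ij}(y_1,\dots,y_n)$ to $\ell_{ij}(y)$, and likewise for $x$. Set
\begin{align*}
ay&=\bigl(ay_0,(y_i),(-\ell_{ij}(y))\bigr),&
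bz&=\bigl(bz_0,(az_i),(z_{ij})\bigr),\\
u_hy&=(y_h,0,0),&
v_hz&=\bigl(z_h,(z_{ih})_i\bigr),\\
w_{hl}x&=(x_{hl},0,0).
\end{align*}
Projection identifies $\widehat M'$ with $M'\oplus(M'')^n$, and $\widehat M''$ with the quotient $M''$ of the first summand. Define
\[
t_hx=\bigl(x_h,(x_{ih}+\ell_{ih}(x))_i\bigr)\in\widehat M' .
\]
Equations \eqref{S1} and the last two equations of \eqref{S2} are immediate. In $\widehat M'$ we have
\[
t_hay=(y_h,0)=u_hy,\qquad
t_hbz=\bigl(az_h,(z_{ih})_i\bigr)=av_hz,
\]
where the second computation uses that $aM_1$ vanishes in $M''$. The map $\widehat M'\to\widehat M''$ induced by $t_i$ is the $i$th coordinate in $(M'')^n$. Hence $t_it_jx=x_{ij}+\ell_{ij}(x)$, which is \eqref{S3}. Thus $\widehat M\in\Ss$. The coordinates with index $0$ define a morphism of diagrams $\pi:\widehat M\to M$.

Now take $V\in\Ss$. For $(i,j)\notin P$ put $w_{ij}=t_it_j:V_0\to V''$. With this convention \eqref{S3} holds for all $(i,j)$. By \eqref{S2}, equations \eqref{S1} also hold in $V''$ for the new pairs $(i,j)$. For a morphism of diagrams $f:V\to M$ define
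\begin{align*}
\hat f(x)&=\bigl(fx,(ft_ix),(fw_{ij}x)\bigr)&&(x\in V_0),\\
\hat f(y)&=\bigl(fy,(fu_iy)\bigr)&&(y\in V_1),\\
\hat f(z)&=\bigl(fz,(fv_iz),(fu_iv_jz)\bigr)&&(z\in V_2).
\end{align*}
The four columns of \eqref{S1} and \eqref{S2} show that $\hat f$ commutes with $a$, $b$, $u_h$ and $w_{hl}$, respectively. It commutes with $v_h$ by definition, and with $t_h$ by \eqref{S3}. Clearly $\pi\hat f=f$. The formulas also give $\hat\pi=1$. Hence every morphism $g:V\to\widehat M$ of $\Ss$ satisfies $g=\hat\pi g=\widehat{\pi g}$, which proves the adjunction.
\end{proof}

\subsection{The coring attached to a group}

Suppose that $\eta$ does not split as a bimodule map. Let $L=\Hom_k(B,k)$, a left $B^e$--module. The $k$--dual of $\eta\ot_{B^e}L$ is the restriction map $\Hom_{B^e}(E,B)\to\Hom_{B^e}(B,B)$, which is not surjective. So $\eta\ot_{B^e}L$ is not injective.

Let $\Zz$ be the category of maps $Z=(Z_1\to Z_0)$ of $B$--bimodules, and put
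\[
\phi(Z)=(\Coker Z)\ot_{B^e}L .
\]
A presentation $(B^e)^r\to(B^e)^s\to L\to0$ exhibits $\phi(Z)$ as the cokernel of a natural map $Z_1^s\oplus Z_0^r\to Z_0^s$. Define $\Psi Z\in\Ss$ by taking this map as $b$, with $(\Psi Z)_1=0$ and all other structure maps zero. Then $(\Psi Z)'=\phi(Z)$.

Let $\Ww$ be the category of triples $(V,Z,\theta)$, where $V\in\Ss$, $Z\in\Zz$, and $\theta:V\to\Psi Z$ is a weak morphism. Its morphisms are pairs of morphisms of $\Ss$ and $\Zz$ compatible with $\theta$. Each triple has \emph{obstructions}
\[
o_i=\theta t_i:V_0\to\phi(Z),
\]
which all vanish exactly when $\theta$ is a morphism of $\Ss$. Define full subcategories $\Tt\subseteq\Tt_\Sigma\subseteq\Ww$ as follows.
\begin{itemize}
\item A triple lies in $\Tt$ if all $o_i$ vanish.
\item A triple lies in $\Tt_\Sigma$ if all $o_i$ vanish after composition with $\phi(Z\ot_B\eta):\phi(Z)\to\phi(Z\ot_BE)$.
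\end{itemize}

Choose finite-dimensional algebras $\Omega_1$ and $\Omega_2$ as follows. Left $\Omega_1$--modules are maps of left $B$--modules, so $\Omega_1$ is a triangular matrix algebra over $B$. Left $\Omega_2$--modules are triples consisting of a diagram and two $B$--bimodules. Put $\Omega=\Omega_1\times\Omega_2$. This algebra does not depend on $G$, and ${}_\Omega\Mm_B=\Zz\times{}_{\Omega_2}\Mm_B$.

For $x=(V,Z,\theta)\in\Ww$ define
\[
Hx=(V,Z_0,Z_1)\in{}_{\Omega_2}\Mm,\qquad
Ux=(Z,\;Hx\ot_kB)\in{}_\Omega\Mm_B,
\]
where $H$ retains only the underlying diagram of $V$. Let $F=-\ot_B\Sigma$, with right adjoint $F^r=-\ot_A\Sigma^*$. Then $FUx=(Z\ot_B\Sigma,\;Hx\ot_k\Sigma)$.

\begin{proposition}\label{comonadic}
There is a finite-dimensional $B_\Omega$--coring $\dd_G$ whose pushout functor $\Qq_{\dd_G}$ is equivalent to the inclusion $\Tt\subseteq\Tt_\Sigma$. Finite-dimensional comodules correspond to finite-dimensional triples. The comonad-morphism from $\dd_G$ to $\Sigma_\Omega^*\ot_{B_\Omega}\dd_G\ot_{B_\Omega}\Sigma_\Omega$ is Galois.
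\end{proposition}

\begin{proof}
\emph{The right adjoints.} Let $(Y,\widetilde Y)\in\Zz\times{}_{\Omega_2}\Mm_B$, and let $(M,N_0,N_1)$ be the left $\Omega_2$--module underlying $\widetilde Y$. Put
\[
C=Y\oplus(N_0\oplus N_1\xrightarrow{\mathrm{pr}}N_0)\in\Zz,\qquad
R(Y,\widetilde Y)=(\widehat M\oplus\Psi C,\;C,\;\mathrm{pr}_2)\in\Tt .
\]
By Lemma~\ref{cofree}, morphisms $U(V,Z,\theta)\to(Y,\widetilde Y)$ correspond naturally to pairs of morphisms $g:V\to\widehat M$ in $\Ss$ and $h:Z\to C$ in $\Zz$. Such a pair comes from at most one morphism $(V,Z,\theta)\to R(Y,\widetilde Y)$, because the component $V\to\Psi C$ must be $\Psi(h)\theta$. It comes from one exactly when $\phi(h)o_i=0$ for all $i$.

This condition always holds for triples in $\Tt$, so $R$ is right adjoint to $U|_\Tt$. It also holds for triples in $\Tt_\Sigma$ when $(Y,\widetilde Y)$ is in the image of $F^r$. Indeed, the component $Z\to Y$ of $h$ then factors through $Z\ot_B\eta$, and $\phi$ vanishes on the second summand of $C$. Hence $RF^r$ is right adjoint to $FU|_{\Tt_\Sigma}$. This adjunction restricts to the composite adjunction $FU|_\Tt\dashv RF^r$, so both generate the same comonad.

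\emph{Comonadicity.} We check Beck's conditions for $U|_\Tt$ and $FU|_{\Tt_\Sigma}$ together. Since $\Sigma\neq0$, the left module $Hx$ is a natural retract of $Hx\ot_kB$ and of $Hx\ot_k\Sigma$. Both functors therefore reflect isomorphisms. For the same reason, if a pair $x\rightrightarrows\tilde x$ has contractible image under either functor, it has contractible image under $H$.

Write $x=(V,Z,\theta)$, and let $(K,J_0,J_1)$ be the equalizer of $Hx\rightrightarrows H\tilde x$. It is preserved by all functors. In particular, $K'\to V'$ and $K''\to V''$ are the equalizers of the induced pairs. Hence all structure maps of $x$, including the $t_i$, restrict to $(K,J_0,J_1)$, and equations \eqref{S1}--\eqref{S3} are inherited. We obtain a triple $(K,J,\theta|_K)$. It is the equalizer in $\Ww$, since injectivity of $K'\to V'$ forces any factorization through $K$ to commute with the $t_i$.

This equalizer is preserved by both $U$ and $FU$, because the spaces that make up $Ux$ and $FUx$ are functors of $Hx$. If the pair lies in $\Tt$ and has contractible image under $U$, then $J\to Z$ splits in $\Zz$. So $\phi(J)\to\phi(Z)$ is injective, and the equalizer lies in $\Tt$. If the pair lies in $\Tt_\Sigma$ and has contractible image under $FU$, then $J\ot_B\Sigma\to Z\ot_B\Sigma$ splits in ${}_{\Omega_1}\Mm_A$. So $\phi(J\ot_BE)\to\phi(Z\ot_BE)$ is injective, and the equalizer lies in $\Tt_\Sigma$. Both functors are therefore comonadic.

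\emph{The coring.} By Lemma~\ref{cofree} and the formula for $R$, the comonad $UR$ is $k$--linear and preserves colimits and finite dimensionality. It is thus given by a finite-dimensional coring $\dd_G=UR(B_\Omega)$, and $\Tt\simeq\Mm^{\dd_G}$. The comonad $FURF^r$ is given by $\Sigma_\Omega^*\ot_{B_\Omega}\dd_G\ot_{B_\Omega}\Sigma_\Omega$, and its category of comodules is equivalent to $\Tt_\Sigma$. Under these equivalences the comparison functor $\Qq_{\dd_G}$ is the inclusion. The statement about dimensions follows from the formulas for $U$ and $FU$.

Finally, put $T=RF^rFU$. For $x\in\Tt$, the canonical fork $x\to Tx\rightrightarrows T^2x$ is an equalizer in $\Tt_\Sigma$, by comonadicity. Its pair has contractible image under $FU$, so $U$ preserves this equalizer, as shown above. For $x=R(B_\Omega)$ this says that $\ol\can$ is bijective. The map $\ul\can$ is the identity.
\end{proof}

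\subsection{The dichotomy}

We need three facts from group theory. There is no algorithm that decides whether a finite presentation defines the trivial group (Adian and Rabin, see \cite{Rabin}). Finitely generated linear groups are residually finite \cite{Malcev}. There is an infinite finitely presented group with no non-trivial finite quotient \cite{Higman}.

\begin{theorem}\label{dichotomy}
Let $A$ and $B$ be finite-dimensional algebras over a field, and let $\Sigma\neq0$ be a finite-dimensional $B$-$A$--bimodule that is projective over $A$.
\begin{enumerate}[(1)]
\item If $\eta:B\to\Sigma\ot_A\Sigma^*$ splits as a bimodule map, then $\Qq_\ee$ is an equivalence for every algebra $\Omega$ and every $B_\Omega$--coring $\ee$.
\item Otherwise there is a finite-dimensional algebra $\Omega$ with the following property. From each finite presentation of a group $G$ one can construct a finite-dimensional $B_\Omega$--coring $\dd_G$ such that
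\begin{enumerate}[(a)]
\item the associated comonad-morphism is Galois, and $\Qq_{\dd_G}$ is fully faithful;
\item $\Qq_{\dd_G}$ is an equivalence if and only if $G$ is trivial;
\item $\Qq_{\dd_G}$ is an equivalence on finite-dimensional comodules if and only if $G$ has no non-trivial finite quotient.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
$\ul{(1)}$. The unit $\eta_\Omega$ splits, and the comultiplication of $\ee$ is split by means of the counit. So the map $\gamma$ of $\ee$ is a composite of split monomorphisms of bimodules, and Theorem~\ref{main} applies.

$\ul{(2)}$. Take $\dd_G$ as in Proposition~\ref{comonadic}, which gives (a).

Let $(V,Z,\theta)\in\Ww$. The maps $a$, $u_i$ and $w_{ij}$ vanish on $\Psi Z$, so $\theta:V'\to\phi(Z)$ factors through the $kG$--module $\ol V$. If $G$ acts trivially on $\ol V$, then the $t_i$ vanish there, and the triple lies in $\Tt$. This applies to every triple if $G=1$. If $G$ has no non-trivial finite quotient, it applies to every finite-dimensional triple, by residual finiteness.

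Conversely, let $N$ be a $kG$--module on which $G$ acts non-trivially, regarded as an object of $\Ss$. Choose a linear form $\lambda$ on $N$ with $\lambda t_i\neq0$ for some $i$. Take $Z=(0\to B)$. Then $\phi(Z\ot_B\eta)=\eta\ot_{B^e}L$, so its kernel contains an element $\xi\neq0$. Choose a representative $\tilde\xi\in(\Psi Z)_0$ of $\xi$. The formula $\theta(m)=\lambda(m)\tilde\xi$ defines a weak morphism $N\to\Psi Z$, with obstructions
\[
o_i(m)=\lambda(t_im)\,\xi .
\]
Thus $(N,Z,\theta)$ lies in $\Tt_\Sigma$ and is not isomorphic to an object of $\Tt$. Taking $N=kG$ completes the proof of (b). Taking for $N$ the group algebra of a non-trivial finite quotient completes the proof of (c).
\end{proof}

\begin{corollary}
Suppose that we are in case (2) of Theorem~\ref{dichotomy}.
\begin{enumerate}[(1)]
\item Let $k$ be a finite field or $\mathbb Q$. No algorithm decides, from the structure constants of a finite-dimensional $B_\Omega$--coring $\ee$, whether $\Qq_\ee$ is an equivalence. This remains true for inputs whose comonad-morphism is known to be Galois, with $\Qq_\ee$ fully faithful.
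\item Over any field, there is a finite-dimensional $B_\Omega$--coring whose pushout functor is fully faithful and is an equivalence on finite-dimensional comodules, but is not an equivalence.
\end{enumerate}
\end{corollary}

\begin{proof}
The structure constants of $\dd_G=UR(B_\Omega)$ are obtained from the presentation of $G$ by linear algebra, using the formulas in Lemma~\ref{cofree} and Proposition~\ref{comonadic}. So (1) follows from the theorem of Adian and Rabin. For (2), take Higman's group.
\end{proof}

\begin{remark}
Faithful flatness does not exclude case (2), and the change of base in Theorems~\ref{corings} and~\ref{dichotomy} cannot be avoided. Let $B$ be a finite inseparable field extension of $k$, and take $A=k$ and $\Sigma=B$. Then $\Sigma$ is free on both sides. Every $B$--coring is flat, so the forgetful functor from its comodules to vector spaces is exact and faithful. By Beck's theorem, descent is effective for all $B$--corings. However, $\End_k(B)\cong B^e$ as a bimodule, and $B$ is not projective over $B^e$, so $\eta$ does not split.
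\end{remark}

\end{document}
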